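\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pj}[1]{\mathtt{#1}}

\title{Iterated Revelation without Commitment:\\ \large When a Shortlist Is as Good as a Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In Piermont's iterated revelation protocol, an expert reveals projects, a decision maker answers by extending a shortlist, and the expert finally chooses from the list. The protocol implements every incentive compatible mechanism, provided that the decision maker can be held to his strategy. I remove this proviso. If payoffs are known, or if they are uncertain and there are finitely many types, the outcomes of the perfect Bayesian equilibria in which the expert resolves indifference cooperatively are exactly the mechanisms that are optimal under full commitment. With uncertain payoffs and countably many types the equivalence can fail, but holds approximately. Two revelations suffice when payoffs are known. With two payoff states, no bounded number does.

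\medskip
\noindent\textsc{Keywords}: Iterated Revelation, Project Choice, Limited Commitment, Evidence\\
\textsc{JEL Classification}: C72, D82, D83, D86
\end{abstract}

\section{Introduction}

A decision maker (he) has the authority to enact a project, but some projects become available only when an expert (she) brings them to his attention. She cares about his choice, and can keep quiet about whatever she fears he would pick. He would like to promise in advance how each revelation will be treated. Such a promise, however, refers to projects that he cannot yet describe. An antitrust regulator is in this position when it must rely on a firm to say which mergers are possible.

\citet{P} proposes a remedy, the \emph{iterated revelation protocol} (IRP). The expert reveals projects in stages, the decision maker answers each revelation with an irrevocable addition to a shortlist, and the expert makes the final choice from that list. Piermont's Theorem 1, extended to uncertain payoffs in his Theorem 7, says that a mechanism is incentive compatible if and only if it results from the expert's best response to some strategy in the IRP.

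That theorem checks the incentives of one player only. The decision maker's strategy specifies an answer to every possible revelation, and he will often want to abandon it once he has seen what the expert knows. Holding him to it takes the very commitment that the protocol was meant to replace. Piermont's Theorem 3 avoids the difficulty when payoffs are known and the decision maker is obliged to choose efficiently, since greedy play is then best for every type of expert. For the unconstrained problem, he remarks that a strategy that is optimal at the outset need not remain so as play unfolds.

This paper determines what the protocol achieves when nothing but its rules is enforced. The decision maker has a prior, may shortlist lotteries, and reoptimizes at every history. Since the list only grows, the expert never loses by eventually revealing everything. Call her \emph{forthcoming} if she does so and breaks ties in her final choice in the decision maker's favor. Theorem \ref{t:main} shows that the outcomes of forthcoming equilibria are \emph{exactly} the mechanisms that are optimal under full commitment. It allows any pattern of information spillover, any conflict of interest, and any dependence of both players' preferences on a state that only the expert observes. It requires that payoffs be known or that there be finitely many types.

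The other results mark the limits of this equivalence. Theorem \ref{t:inf} treats the remaining case, with uncertain payoffs and infinitely many types. There a forthcoming equilibrium may not exist, but every optimal mechanism is a limit of outcomes of approximate equilibria. Theorem \ref{t:pers} shows that, under a nondegeneracy condition, cooperative tie-breaking can be replaced by a weak dominance requirement. Theorem \ref{t:rounds} counts revelations. One is enough if the decision maker can commit to his strategy. If he cannot, two are enough when payoffs are known, whereas with two payoff states the expert may have to use every round available to her.

$$\ast\ \ast\ \ast$$

An example closes this section. Section \ref{s:model} sets out the model, and Section \ref{s:main} contains the equivalence and its boundary. Section \ref{s:ties} weakens the assumption on tie-breaking, and Section \ref{s:rounds} studies the length of the interaction. Section \ref{s:lit} discusses the assumptions and earlier work. Proofs are collected in the appendix.

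\subsection{Example and Illustration of Results}\label{s:ex}

Describe a merger by its payoffs to the regulator and to the firm, in that order. The regulator knows only the status quo $\pj o=(0,0)$. With probability $3/5$ the firm is \emph{small}, and also knows $\pj x=(2,2)$. With probability $2/5$ it is \emph{large}, and knows $\pj x$ as well as
$$\pj a=(5,1),\qquad \pj b=(6,0).$$
A large firm can reveal $\pj x$ alone, or all three mergers together.

Suppose that the regulator can commit. If it approves the small firm's merger with probability $v/2$, both of them receive $v$. It must then give the large firm at least $v$, and is left with at most $\psi(v)=\min\{6-v,\,8-3v\}$. Its payoff
\begin{equation}\label{e:ex}
\tfrac35 v+\tfrac25\psi(v),\qquad 0\le v\le 2,
\end{equation}
is uniquely maximized at $v=1$, where it equals $13/5$. So the small firm obtains $\pj x$ with probability one half, and the large firm obtains $\pj a$. Greedy play corresponds to $v=2$ and yields only $2$.

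If each firm reveals everything at once, neither part of this policy is credible. A regulator who has learned that the firm is small will approve $\pj x$ outright, and one who has been shown everything will shortlist $\pj b$.

Now let both firms begin by revealing $\pj x$, and let the large firm reveal the rest after the regulator has answered. When it answers, the regulator has learned nothing, and whatever it shortlists becomes a floor on the large firm's payoff. It therefore faces precisely problem \eqref{e:ex}, and shortlists the even lottery between $\pj x$ and $\pj o$. If more is revealed it shortlists $\pj a$, because the firm would now turn down $\pj b$. The prospect of further revelation keeps the regulator from conceding too much, and its earlier offer keeps it from conceding too little.

\section{Model}\label{s:model}

The environment is that of \citet{P}, including his extension to payoff uncertainty. It consists of
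\begin{itemize}
\item a topological space $\A$ of projects and a finite set $\Omega$ of states;
\item bounded continuous utilities $u_d,u_e:\Omega\times\A\to\R$ for the decision maker and the expert;
\item a collection $\Rev$ of nonempty compact subsets of $\A$, the possible revelations. It has a least element $r^\dag$, and each of its members contains only finitely many others.
\end{itemize}
Payoffs are \emph{known} if $|\Omega|=1$. The expert's \emph{type} is a pair $\theta=(\omega,r_\theta)\in\Theta=\Omega\times\Rev$. She knows $\omega$ and can reveal any $r\in\Rev$ with $r\subseteq r_\theta$. Write $\Theta_r=\{\theta: r_\theta\supseteq r\}$ and $u_i(\theta,\cdot)=u_i(\omega,\cdot)$.

Both players maximize expected utility, and I identify a lottery with its vector of payoffs in $\R^{2|\Omega|}$. The lotteries over $r$ then form a compact convex set $X_r$, which increases with $r$. The decision maker has a prior $\mu$ that is concentrated on a finite or countable set $T\subseteq\Theta$ and is positive on each element of $T$. I discard the revelations that no type in $T$ can make, so $\Rev$ is countable, and is finite when $T$ is.

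\subsection{Selection Rules}

A \emph{selection rule} assigns a lottery $g(\theta)\in X_{r_\theta}$ to each $\theta\in\Theta$. Its incentive constraint is Piermont's monotonicity condition.

\begin{definition}
A rule $g$ is \textbf{monotone} if $r_{\theta'}\subseteq r_\theta$ implies $u_e(\theta,g(\theta'))\le u_e(\theta,g(\theta))$. It is \textbf{optimal} if it maximizes $\sum_\theta\mu(\theta)u_d(\theta,g(\theta))$ among monotone rules.
\end{definition}

Optimal rules exist by compactness. Their value $V^*$ is the most that the decision maker could obtain by committing to any mechanism.

\subsection{The Protocol and Its Equilibria}

Play begins at $r_0=r^\dag$. After $r_n$, the decision maker makes an \emph{offer}: he adds a nonempty finite set $P_n\subseteq X_{r_n}$ to the shortlist, possibly repeating old entries. The expert then either reveals some $r_{n+1}\in\Rev$ with $r_n\subsetneq r_{n+1}\subseteq r_\theta$, or ends the game by choosing a lottery from the list. I do not count $r_0$ among her revelations.

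Strategies $s$ for the decision maker and $\sigma$ for the expert prescribe finitely supported random actions at each history. Their \emph{outcome} is the rule that gives each type's expected lottery. They \emph{implement} $g$ if the outcome agrees with $g$ on $T$. At a history $h$ whose latest revelation is $r$, a belief $\beta(h)$ is a probability on $T\cap\Theta_r$.

\begin{definition}
A triple $(s,\sigma,\beta)$ is an \textbf{equilibrium} if
\begin{enumerate}
\item at every history, the continuation of $\sigma$ is optimal against $s$ for each type who can reach it, and the continuation of $s$ is optimal against $\sigma$ given $\beta$;
\item the belief starts at $\mu$, is unchanged by offers, and follows Bayes' rule after each revelation that has positive probability under the current belief and $\sigma$.
\end{enumerate}
When $T$ is finite, it is \textbf{sequential} if $(\sigma,\beta)$ is also the pointwise limit of a net of completely mixed strategies for the expert, paired with their Bayesian beliefs.\footnote{This is the consistency condition of \citet{KW}. Nets replace sequences because there are uncountably many offers. The decision maker's own trembles do not affect his beliefs.}
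\end{definition}

\begin{definition}
A strategy $\sigma$ is \textbf{forthcoming} if, at every history, type $\theta$ stops only when she has revealed $r_\theta$, and then chooses, among her favorite lotteries on the list, one that is best for the decision maker. An equilibrium is forthcoming if $\sigma$ is.
\end{definition}

This condition only resolves indifference, since going on is always at least as good for the expert as stopping. She remains free to choose the order and the pace of her revelations to her own advantage.

\section{Implementation without Commitment}\label{s:main}

\begin{theorem}\label{t:main}
Suppose that payoffs are known or that $T$ is finite. For a monotone rule $g$, the following are equivalent:
\begin{enumerate}
\item $g$ is optimal;
\item $g$ is implemented by a forthcoming equilibrium.
\end{enumerate}
The equilibrium can be chosen so that the decision maker plays a pure strategy and offers at most $|\Omega|$ lotteries at a time. When $T$ is finite, it can also be chosen to be sequential.
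\end{theorem}

In particular, forthcoming equilibria exist, and every one of them pays the decision maker $V^*$. With known payoffs, the theorem applies to Piermont's original protocol, in which the list grows by one entry per round.

The implication from (2) to (1) is short and holds in every environment. Against a forthcoming expert, the decision maker can secure the value of any monotone rule by answering each revelation as the rule prescribes. She need not know or believe that he is doing so: by whatever route she proceeds, she ends with a list on which her assigned lottery is a favorite. He cannot obtain more than $V^*$, because an equilibrium outcome is itself monotone.

The work lies in the converse. The expert's types must be spread over the possible routes so that the optimal rule remains optimal under each posterior. Each unexpected revelation must also be met by a belief under which the decision maker's best answer tempts no type. Simply being harsh with one type will not do when payoffs are uncertain, as a type in another state may be delighted with the resulting offer.

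Two consequences bear on questions raised by Piermont. Call a monotone rule \emph{undominated} if no monotone rule is weakly better for the decision maker at every type and strictly better at some type. Call a rule \emph{efficient} if, at each $(\omega,r)$, it uses only projects that are not Pareto dominated in state $\omega$ by a project in $r$.

\begin{corollary}\label{c:cor}
Let $\A$ be finite, and consider priors with $T=\Theta$.
\begin{enumerate}
\item A rule is implemented by a forthcoming sequential equilibrium for some prior if and only if it is monotone and undominated.
\item Fix a prior, and suppose that the decision maker suffers an additional loss $K$ whenever a Pareto dominated project is enacted. For large $K$, the outcomes of forthcoming equilibria are exactly his best rules among those that are monotone and efficient.
\end{enumerate}
\end{corollary}

The first part gives a sequentially rational foundation to the undominated rules studied in Piermont's Theorem 5. The second is a Bayesian counterpart, under payoff uncertainty, of his Theorem 3.

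\subsection{Infinitely Many Types}

The hypothesis of Theorem \ref{t:main} cannot be dropped, although little is lost without it. Let $\|\cdot\|$ be the maximum norm.

\begin{theorem}\label{t:inf}\
\begin{enumerate}
\item There is an environment with two states, countable $T$, and every $r\in\Rev$ finite, that has no forthcoming equilibrium.
\item In any environment, let $g$ be optimal and let $\eps>0$. There are strategies under which the expert always goes on to reveal everything, and makes each available revelation with positive probability, so that Bayes' rule determines all beliefs. At no history can either player gain more than $\eps$ by changing continuation strategy, and the outcome $f$ satisfies $\sum_\theta\mu(\theta)\|f(\theta)-g(\theta)\|\le\eps$.
\end{enumerate}
\end{theorem}

In the counterexample there is a revelation after which \emph{every} belief leads the decision maker to treat some type too well. The approximation in the second part is in the spirit of the conditional $\eps$-equilibria of \citet{MR}.

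\section{The Expert's Indifference}\label{s:ties}

Some restriction on the expert is needed if all equilibria are to be optimal. In Section \ref{s:ex}, a regulator who has seen everything gives the firm no more than the list already guarantees. The large firm is therefore willing to reveal $\pj x$ and then stop, whatever it is offered. If it does, the regulator approves $\pj x$, and the equilibrium payoff is $2<13/5$.

Stopping in this way is weakly dominated whenever the firm could still hope for a better offer. It is usually enough to exclude such behavior.

\begin{definition}
An equilibrium is \textbf{persistent} if, at every history, type $\theta$ stops before revealing $r_\theta$ only when the list contains a lottery that is best for her in $X_{r_\theta}$. The environment is \textbf{nondegenerate} if the expert's preference over $X_{r^\dag}$ is nontrivial in each state and differs between any two states.
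\end{definition}

Persistence says nothing about how ties in the final choice are broken. With known payoffs, nondegeneracy just means that she is not indifferent among all the initial projects.

\begin{theorem}\label{t:pers}
In a nondegenerate environment, the outcome of every persistent equilibrium is optimal. Hence, in such an environment, Theorem \ref{t:main} holds with ``persistent'' in place of ``forthcoming.''
\end{theorem}

Persistence itself cannot be omitted. Adding a project $(0,1)$ to every revelation in the example, including $r^\dag$, makes it nondegenerate, and affects neither $V^*$ nor the equilibrium just described.

\section{The Length of the Interaction}\label{s:rounds}

In the proof of Piermont's Theorem 1, the expert reveals everything immediately. Without commitment, iteration is indispensable, and the amount required depends on whether payoffs are known.

\begin{theorem}\label{t:rounds}\
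\begin{enumerate}
\item If payoffs are known, every optimal rule is implemented by a forthcoming equilibrium in which the expert makes at most two revelations on the path of play. Two cannot be replaced by one.
\item For every $N\ge2$, there is a finite environment with two states, in which $\Rev$ is a chain $r_0\subsetneq\dots\subsetneq r_N$, such that every equilibrium with an optimal outcome involves all $N$ revelations with positive probability.
\end{enumerate}
\end{theorem}

Both lower bounds apply to all equilibria, forthcoming or not. With known payoffs, the list matters to the expert only through its best entry, so one intermediate revelation can secure her whole rent. With two states, she may need to pool with a type from the other state, who must in turn pool with a third type, and so on down the chain.

\section{Discussion and Related Literature}\label{s:lit}

The model and the protocol are due to \citet{P}, as are the observation that further revelation cannot hurt the expert and the strategy of answering each revelation according to a given rule. My results ask more of the decision maker in one respect: he must hold a prior over the payoffs of projects that he cannot describe. They therefore suit legal or linguistic barriers to commitment better than complete unawareness. I do not treat priors with a continuous part, or private information on the decision maker's side. Nor do I know whether, in the case left out of Theorem \ref{t:main}, an optimal rule can always be sustained by an equilibrium that is not forthcoming.

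Lotteries are essential for the exact equivalence. Without them, the decision maker can still secure the value of the best deterministic rule against a forthcoming expert, but he may be able to do strictly better. Take $r^\dag=\{\pj o\}$, with $\pj o=(0,0)$, $\pj x=(3,1)$, $\pj y=(3,2)$, $\pj a=(6,1)$ and $\pj b=(10,0)$. Let the types $\{\pj o,\pj x\}$, $\{\pj o,\pj y\}$ and $\{\pj o,\pj x,\pj y,\pj a,\pj b\}$ be equally likely. The best deterministic monotone rule gives them $\pj o,\pj o,\pj b$ and is worth $10/3$. Suppose that the last type passes through the first with probability $p$ and through the second with probability $q$. Approving $\pj x$ for the first type then yields $(13-4p)/3$, and approving $\pj y$ for the second yields $(13-7q)/3$. Since $p+q\le1<3/4+3/7$, one of these exceeds $10/3$.

The literature on project choice studies the commitment benchmark \citep{AV,NW,GS}. \citet{GS} note that a principal with no commitment at all has no bargaining power, since the agent proposes only a favorite project. \citet{GL} characterize optimal mechanisms when payoffs are known and the feasible sets are nested. For discrete priors, Theorem \ref{t:main} shows that a shortlist is enough to sustain such mechanisms.

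The closest results concern the value of commitment in models with evidence. \citet{GR}, \citet{S} and \citet{HKP} show that commitment has no value under conditions that include type-independent preferences for the sender. \citet{BDL} allow several agents and a restricted form of type dependence, and \citet{VER} assume that the principal's payoff depends only on the agent's payoff and type. With known payoffs my problem also reduces to choosing the expert's utility, and Lemma \ref{l:split} is a minimax relative of these results, particularly that of \citet{HKP}. With uncertain payoffs there is no such reduction. The comparison is not one of pure generalization, since an irrevocable offer is a limited commitment that those papers do without.

The idea that a dynamic protocol can sustain an optimal mechanism, with types imitating one another in sequence, appears in \citet{SV}. They obtain a seller's optimal mechanism as a sequential equilibrium of a bargaining game with cheap talk and evidence. Theorem \ref{t:main} concerns arbitrary preferences and projects, uses no cheap talk, and characterizes a whole class of equilibria. In other dynamic settings, \citet{AKK} give conditions under which a patient proposer can approach the commitment payoff in veto bargaining, while \citet{MS} find a commitment gap in repeated delegation. In the latter model, the principal can withdraw discretion after learning about the agent, which a shortlist forbids.

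\appendix
\section{Proofs}

For $r\in\Rev$ and a finite, possibly empty, set $S\subseteq X_r$, let $G(r,S)$ be the set of monotone rules on $\Theta_r$ such that $u_e(\theta,g(\theta))\ge u_e(\theta,x)$ for all $\theta\in\Theta_r$ and $x\in S$. This set is convex, and compact in the product topology. It contains the rule $g^\circ$ that gives each type a favorite lottery in $X_{r_\theta}$. Put
$$V(r,S,\nu)=\max_{g\in G(r,S)}\sum_\theta\nu(\theta)u_d(\theta,g(\theta)).$$
If $h$ ends with the revelation $r$ and has list $S$, write $V(h)=V(r,S,\beta(h))$. At the initial history, $V(h)=V^*$.

\begin{lemma}\label{l:bounds}
Let $h$ end with the revelation $r$ and have list $S$.
\begin{enumerate}
\item[(a)] Against a forthcoming $\sigma$, the decision maker can obtain at least $V(h)$ from $h$.
\item[(b)] If $\sigma$ is optimal against $s$ after each offer at $h$, then the outcome from $h$ lies in $G(r,S)$, whichever offer is made there. It is thus worth at most $V(h)$.
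\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ attain $V(h)$. Answer $r$, and each later revelation, by offering what $g$ assigns to that revelation in each state. The final list of type $\theta$ contains $g(\theta)$. Every other entry belongs to $S$ or has the form $g(\theta')$ with $r_{\theta'}\subseteq r_\theta$. So $g(\theta)$ is among her favorites, and her choice gives him at least $u_d(\theta,g(\theta))$.

(b) Type $\theta$ can copy any $\theta'\in\Theta_r$ with $r_{\theta'}\subseteq r_\theta$, and can also stop and take any element of $S$.
\end{proof}

Suppose that $s$ is pure and that $\beta$ follows Bayes' rule as in the definition of equilibrium. Let $J(h)$ be the decision maker's continuation payoff. Let $\gamma(h,P)$ be his gain from offering $P$ at $h$ and following $s$ thereafter.

\begin{lemma}\label{l:verify}
The gain from using $s'$ instead of $s$ from $h$ is the limit, as $n\to\infty$, of the expected sum of $\gamma$ over the first $n$ offers made under $s'$. Consequently, if $\sigma$ is optimal against $s$ at every history, and $J(h)\ge V(h)$ wherever the decision maker moves, then $(s,\sigma,\beta)$ is an equilibrium.
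\end{lemma}

\begin{proof}
By telescoping and Bayes' rule, the expected sum is the gain from making $n$ offers according to $s'$ and then returning to $s$. This differs from $s'$ only against types who can make $n$ further revelations. Their probability under $\beta(h)$ tends to zero, and payoffs are bounded. For the second claim, Lemma \ref{l:bounds}(b) gives $\gamma(h,P)\le V(h)-J(h)\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For $(2)\Rightarrow(1)$, apply Lemma \ref{l:bounds} at the initial history: the outcome is monotone and is worth at least $V^*$. For the converse, fix an optimal rule $g^*$. I treat finite $T$ first and known payoffs second.

\subsubsection*{Plans}

The next two lemmas hold for countable $T$ as well. Rescale payoffs to lie in $[0,1]$.

\begin{lemma}\label{l:cont}
For lists of a fixed length in $X_r$, the correspondence $S\mapsto G(r,S)$ is continuous.
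\end{lemma}

\begin{proof}
Its graph is closed and its range is compact, so it remains to prove lower hemicontinuity, for nonempty $S$. Let $w(\omega)$ and $\bar w(\omega)$ be the maxima of $u_e(\omega,\cdot)$ over $S$ and over $X_r$. For $g\in G(r,S)$ and $\eta\in(0,1)$, the rule $(1-\eta)g+\eta g^\circ$ is monotone and gives each type in state $\omega$ at least $(1-\eta)w(\omega)+\eta\bar w(\omega)$. This number either exceeds $w(\omega)$ or equals $\bar w(\omega)$. As $\Omega$ is finite, the rule belongs to $G(r,S')$ for all lists $S'$ in $X_r$ close enough to $S$. Now let $\eta\to0$.
\end{proof}

An \emph{origin} is either the start of the game or a history that ends with an offer. Fix an origin, with list $S$, and a probability $\nu$ whose support consists of all the types in $T$ who can reach it. A \emph{route} $c$ is a sequence of revelations that can follow the origin, and $r_c$ is its last term. From the start of the game, $r^\dag$ is treated as a forced first term. A route is \emph{complete} for $\theta$ if $r_c=r_\theta$.

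A \emph{plan} has two components.
\begin{itemize}
\item For each nonempty route $c$, it specifies a rule $g_c$ on $\Theta_{r_c}$. The associated offer is $P_c=\{g_c(\omega,r_c):\omega\in\Omega\}$. The list $S_c$ preceding this offer consists of $S$ and the offers at the proper nonempty initial segments of $c$.
\item For each type $\theta$, and each possibly empty route $c$ that she can follow and that leaves her something to reveal, it specifies a distribution $\tau(\theta,c)$ over her next revelations.
\end{itemize}
Fix $\eps\in(0,1]$. In \emph{trembled play}, an expert who has made $n$ revelations in the whole game, and has more to reveal, draws the next one uniformly with probability $\eps2^{-n-1}$ and otherwise follows $\tau$. The probability of any tremble from then on is at most $\eps 2^{-n}$. At a complete route $c$, she takes $g_c(\theta)$. Let $\nu_c(\theta)$ be $\nu(\theta)$ times the probability that $\theta$ follows $c$ in trembled play. It is positive on $T\cap\Theta_{r_c}$. Let $\beta_c$ be its normalization. Finally, for $\kappa\ge0$, put
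$$\phi_\theta(x)=u_d(\theta,x)-\kappa\|x-g^*(\theta)\|.$$

\begin{lemma}\label{l:plan}
There is a plan such that
\begin{enumerate}
\item[(D)] each $g_c$ maximizes $\sum_\theta\nu_c(\theta)\phi_\theta(g(\theta))$ over $g\in G(r_c,S_c)$;
\item[(E)] each $\tau(\theta,c)$ is supported on the revelations $r'$ that maximize $W(\theta,(c,r'))$, where $W(\theta,c')$ is the maximum of $u_e(\theta,g_{c''}(\theta))$ over complete routes $c''$ equal to or extending $c'$.
\end{enumerate}
Every such plan has the following properties.
\begin{enumerate}
\item[(i)] At a complete route $c$, the lottery $g_c(\theta)$ is a favorite of $\theta$ on the list. Following $\tau$ and then choosing a favorite is optimal against the plan's offers, after every route.
\item[(ii)] Conditional on a nonempty route $c$, trembled play gives the decision maker at least $V(r_c,S_c,\beta_c)-\kappa$.
\item[(iii)] If the origin is the start, $\nu=\mu$ and $\kappa=\sqrt\eps$, then the lottery $x$ chosen in trembled play satisfies $\E\|x-g^*(\theta)\|\le\sqrt\eps$.
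\end{enumerate}
\end{lemma}

\begin{proof}
Plans form a countable product of finite-dimensional compact convex sets. Conditions (D) and (E) define a correspondence from this product to itself, with nonempty convex values since $\phi_\theta$ is concave and continuous. The objective in (D) is jointly continuous, by dominated convergence with $\nu_c\le\nu$. Its constraint set is continuous by Lemma \ref{l:cont}. Each $W$ is a maximum of finitely many continuous functions. The correspondence therefore has a closed graph. A correspondence with these properties on a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point \citep{F,G}.\footnote{In (E) the expert disregards her own future trembles, as in the quasi-perfect equilibrium of \citet{vD}.}

(i) The first assertion follows from $g_c\in G(r_c,S_c)$. The second follows from (E) by backward induction, since stopping early is never better than going on.

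(ii) Let $\Phi_c$ be the maximum in (D). For $r'\supsetneq r_c$, the restriction of $g_c$ to $\Theta_{r'}$ belongs to $G(r',S_c\cup P_c)$, so it is feasible at the route $(c,r')$. Also, $\nu_c(\theta)=\sum_{r'}\nu_{(c,r')}(\theta)$ whenever $r_\theta\ne r_c$. Hence
$$\Phi_c\le\sum_{\theta:\,r_\theta=r_c}\nu_c(\theta)\phi_\theta(g_c(\theta))+\sum_{r'\supsetneq r_c}\Phi_{(c,r')}.$$
Iterate this inequality. After $n$ steps, the remainder is bounded by a constant times the $\nu$-mass of the types who can make $n$ further revelations, and so tends to zero. Dividing by the total mass of $\nu_c$ gives, for the chosen lottery $x$,
\begin{equation}\label{e:lower}
\E[\phi_\theta(x)\mid c]\ \ge\ \max_{g\in G(r_c,S_c)}\sum_\theta\beta_c(\theta)\phi_\theta(g(\theta)).
\end{equation}
Since $u_d-\kappa\le\phi\le u_d$, property (ii) follows.

(iii) Taking $c=(r^\dag)$ and $g=g^*$ in \eqref{e:lower} gives
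$$\E u_d(\theta,x)-\sqrt\eps\,\E\|x-g^*(\theta)\|\ge V^*.$$
By (i) and Lemma \ref{l:bounds}(b), untrembled play is worth at most $V^*$. Therefore $\E u_d(\theta,x)\le V^*+\eps$, and the claim follows.
\end{proof}

\subsubsection*{Finitely many types}

Fix a free ultrafilter on the positive integers. All limits in $k$ are taken along it, and they exist by compactness.

I define the equilibrium recursively on origins, each of which carries a sequence $(\nu^k)$ of full-support beliefs. The start of the game carries $\nu^k=\mu$. At an origin, apply Lemma \ref{l:plan} to its list, with belief $\nu^k$, $\eps=1/k$ and $\kappa=1/\sqrt k$. Call the resulting plan $(g^k,\tau^k)$ and its beliefs $\beta^k_c$. Let $g_c$, $\tau$ and $\beta_c$ be their limits, and let $P_c$ and $S_c$ be the offers and lists of the limit plan.

As long as the decision maker has made these offers since the origin, play is as follows. After the route $c$, he believes $\beta_c$ and offers $P_c$. The expert follows $\tau$ until she has revealed everything. She then chooses as a forthcoming expert does, taking $g_c(\theta)$ whenever it is one of the permitted choices. If he makes any other offer after $c$, the resulting history becomes a new origin, carrying the sequence $(\beta_c^k)$. This defines a pure $s$, a forthcoming $\sigma$, and beliefs at all histories.

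\emph{Consistency.} Let $\sigma^k$ make revelations at each history according to the trembled version of the relevant $\tau^k$. By induction on the number of departures from $s$, its Bayesian beliefs are the $\beta_c^k$. Let it make final choices as $\sigma$ does, and then modify it so that, at every history, with probability $1/(k+1)$ she stops and chooses uniformly from the list. The modification multiplies the probability of each revelation by a factor common to all types, so beliefs are unaffected. These completely mixed strategies and their beliefs converge pointwise to $(\sigma,\beta)$. As $T$ is finite, $\beta$ also obeys Bayes' rule wherever required.

\emph{Incentives.} Condition (E) and the inclusions $g_c\in G(r_c,S_c)$ survive in the limit. They are all that the proof of (i) uses, so $\sigma$ is optimal everywhere. By Lemma \ref{l:cont} and the maximum theorem, $V$ is continuous in the list and the belief. The limit of (ii) therefore shows that the decision maker would receive at least $V(r_c,S_c,\beta_c)$ if each type took her planned lottery. Her tie-breaking can only add to this. By Lemma \ref{l:verify}, $(s,\sigma,\beta)$ is a sequential equilibrium.

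\emph{Outcome.} By (iii), $g_c(\theta)=g^*(\theta)$ at every complete route that $\theta\in T$ uses on the path of play. If this lottery were ever not a permitted choice, the tie-breaking would give the decision maker strictly more than $V^*$, contrary to Lemma \ref{l:bounds}(b). So she takes it, and $g^*$ is implemented.

\subsubsection*{Known payoffs}

Identify types with elements of $\Rev$. For $y$ in the interval $u_e(X_t)$, let
$$\psi_t(y)=\max\{u_d(x):x\in X_t,\ u_e(x)=y\},\qquad \psi_t^+(y)=\max_{y'\ge y}\psi_t(y').$$
Both functions are concave and continuous.

Consider a history that ends with an offer. Let $r$ be its latest revelation and $w$ the expert's best payoff on the list. Let $\nu$ be the restriction of the current belief to the types strictly containing $r$, and let $B$ be its support, which may be empty. Put $I_t=u_e(X_t)\cap[w,\infty)$. The \emph{reduced problem} is to maximize $\sum_{t\in B}\nu(t)\psi_t(v(t))$ over the functions $v\in\prod_{t\in B}I_t$ that are nondecreasing in inclusion. Let $v$ be a solution, let $\bar V$ be its value, and let $f(t)$ be the lottery $(\psi_t(v(t)),v(t))$.

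\begin{lemma}\label{l:split}
There are distributions $\lambda(t,\cdot)$ on $\{m\in B:m\subseteq t\}$, for $t\in B$, with the following properties. Write $\pi_m(t)=\nu(t)\lambda(t,m)$.
\begin{enumerate}
\item[(a)] For each $m\in B$, the point $v(m)$ maximizes $F_m(y)=\pi_m(m)\psi_m(y)+\sum_{t\supsetneq m}\pi_m(t)\psi_t^+(y)$ over $I_m$.
\item[(b)] If $m\ne t$ and $\lambda(t,m)>0$, then $\psi_t^+(v(m))=\psi_t(v(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For arbitrary $\lambda$ and $y\in\prod_mI_m$, let $F(\lambda,y)=\sum_mF_m(y_m)$. Given $y$, the function $z(t)=\max\{y_m:m\in B,\ m\subseteq t\}$ is feasible in the reduced problem. If $\psi_t(y_t)\le\psi_t(z(t))$, set $\lambda(t,t)=1$. Otherwise $y_t<z(t)$, and concavity gives $\psi^+_t(z(t))=\psi_t(z(t))$. In that case set $\lambda(t,m)=1$ for some $m\subsetneq t$ with $y_m=z(t)$. With this choice,
$$F(\lambda,y)\le\sum_t\nu(t)\psi_t(z(t))\le\bar V.$$
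Thus $\max_y\min_\lambda F\le\bar V$. The function $F$ is continuous, affine in $\lambda$ and concave in $y$, and both domains are compact and convex. The minimax theorem \citep{Si} therefore provides one $\lambda$ such that $F(\lambda,y)\le\bar V$ for all $y$.

On the other hand, $\psi_t^+(v(m))\ge\psi_t(v(t))$ whenever $m\subseteq t$, so $F(\lambda,v)\ge\bar V$. Hence $v$ maximizes $F(\lambda,\cdot)$, which gives (a). Equality must hold in each term of positive weight, which gives (b).
\end{proof}

The equilibrium is built from \emph{openings} and \emph{phases}. At an opening with revelation $r$ and list $S$, the decision maker picks a rule $g\in G(r,S)$ that is optimal for his belief, and offers $g(r)$. The initial history is an opening, with $g=g^*$.

After this offer, $v=u_e\circ g$ solves the reduced problem, and $f=g$ on $B$. Indeed, the lotteries associated with any feasible $v'$ extend to a member of $G(r,S)$ that agrees with $g$ at $r$: give each type outside $B$ her favorite among $g(r)$ and the lotteries of the types in $B$ that she contains. So no $v'$ can do better on $B$ than $g$ does.

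The offer at an opening starts a phase based on this $v$. Any offer that departs from the prescribed play, at any history, also starts a phase, based on an arbitrary solution of the reduced problem there.

At the start of a phase, each $t\in B$ reveals $m$ with probability $\lambda(t,m)$. Call $m\in B$ \emph{used} if $\pi_m\neq0$. A subsequent history ending in a revelation $m$, with no departure or opening in between, is of one of four kinds.
\begin{itemize}
\item \emph{Separated:} $m\in B$, and either $m$ is unused, or the decision maker's preceding move was at a pooling history of this phase whose belief gave $m$ positive probability. He is certain of $m$. Among the lotteries in $X_m$ that she likes at least as much as everything on the list, he offers one that is best for him. He chooses it to give her at most $v(m)$, and to be $f(m)$ if $f(m)$ is among the best. Within the phase, his choice depends only on $m$ and her best payoff on the list.
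\item \emph{Pooling:} $m\in B$, and the history is not separated. His belief is proportional to $\pi_m$, and he offers $f(m)$. Each $t\ne m$ in the support of the belief next reveals $t$.
\item \emph{Waiting:} $m\notin B$, but some type in $B$ contains $m$. Fix a minimal such type $\hat m$. His belief is proportional to $\pi_{\hat m}$ if $\hat m$ is used, and is concentrated on $\hat m$ otherwise. He repeats an entry of the list. Each type in the support of the belief next reveals $\hat m$.
\item \emph{Opening:} no type in $B$ contains $m$. His belief is $\mu$ conditioned on $\Theta_m$.
\end{itemize}
Final choices are forthcoming. Wherever a type's revelation has not been specified, she plays a forthcoming best response, which exists by backward induction. The beliefs obey Bayes' rule: the revelations of positive probability lead from the start of a phase to pooling histories, from pooling histories to separated ones, and from a waiting history to $\hat m$ with an unchanged belief.

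\emph{A bound on offers.} At histories of the first three kinds, no entry of the list gives the expert more than $v(t)$, for any $t\in B$ containing $m$. This follows by induction, since $w\le v(t)$ and an offer at $m'\in B$ gives her at most $v(m')$. The offer at a separated history is well defined for the following reason. There, $\lambda(m,m')>0$ for some $m'\subsetneq m$. By Lemma \ref{l:split}(b), $\psi_m(y)\le\psi_m(v(m))$ for all $y\ge v(m')$, so he gains nothing by giving her more than $v(m)$. Moreover, if a type in the support of the belief arrives from the pooling history at $m'$, her best payoff on the list is $v(m')$, and so he offers $f(m)$.

\emph{The expert's incentives.} While he conforms, a type $t\in B$ meets only histories of the first three kinds, and so can obtain at most $v(t)$. Her prescribed play attains $v(t)$ from the start of the phase, from a pooling history, and from a waiting history with $\hat m$ used. If $\hat m$ is unused, play is prescribed only for the type $\hat m$. By minimality, all her routes pass through waiting histories to the same final offer, so she is indifferent among them.

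\emph{The decision maker's incentives.} At an opening, each type in the support of the belief ends with her $g$-lottery among her favorites, so $J(h)\ge V(h)$. At a separated history, this inequality is immediate from the choice of offer. At a pooling history with list $S'$, any $g\in G(m,S')$ satisfies
$$\sum_t\pi_m(t)u_d(g(t))\le F_m(u_e(g(m)))\le F_m(v(m))=\sum_t\pi_m(t)u_d(f(t)),$$
by Lemma \ref{l:split}. Each of these types ends with $f(t)$ among her favorites, so again $J(h)\ge V(h)$. A waiting history $h$ leads with certainty to a pooling or separated history $h'$ with the same list and belief. Restricting rules to $\Theta_{\hat m}$ shows that $V(h')\ge V(h)$, whence $J(h)=J(h')\ge V(h)$.

By Lemma \ref{l:verify}, this is an equilibrium. On its path, each $t\in T$ ends with $g^*(t)$ among her favorites. As the decision maker cannot receive more than $V^*$, her choice has the same payoffs as $g^*(t)$. \qed

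\subsection{Proof of Corollary \ref{c:cor}}

(1) The vectors $(u_d(\theta,g(\theta)))_{\theta\in\Theta}$ of monotone rules form a polytope. A point of a polytope is undominated if and only if it maximizes a linear function with strictly positive coefficients \citep{ABB}. Apply Theorem \ref{t:main}, recalling that equilibrium outcomes are monotone.

(2) The argument for finite $T$ allows $X_r$ to be the simplex over $r$, and $u_d(\theta,\cdot)$ to be any affine function depending on the whole type. It therefore covers the additional loss. The probability of incurring the loss is a nonnegative linear function on the polytope of monotone rules, and it vanishes exactly at the efficient ones. These form a nonempty face, which contains the rule that gives each type her favorite project with ties broken for the decision maker. For large $K$, every vertex outside the face is strictly worse than this rule. The optimal rules are then the best rules in the face. \qed

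\subsection{Proof of Theorem \ref{t:inf}}

(1) Let $\Omega=\{0,1\}$. Let $\alpha$ range over the nonempty, finite, strictly increasing sequences of rationals in $(1/2,1)$. Write $v_\alpha$ for the last term of $\alpha$ and $\omega_\alpha$ for the parity of its length. Write $\alpha\preceq\alpha'$ if $\alpha$ is an initial segment of $\alpha'$.

In both states, the payoffs $(u_d,u_e)$ of the projects $\pj o$, $\pj z$ and $\pj a_\alpha$ are $(0,0)$, $(0,1)$ and $(v_\alpha,v_\alpha)$. For each $\omega$, the project $\pj b_\omega$ pays $(1,0)$ in state $\omega$ and $(0,1)$ in the other state. The revelations are
$$r^\dag=\{\pj o\},\qquad q_\alpha=\{\pj o,\pj a_\alpha\},\qquad r_\alpha=\{\pj o,\pj z,\pj b_0,\pj b_1\}\cup\{\pj a_{\alpha'}:\alpha'\preceq\alpha\}.$$
The set $T$ consists of the types $t_\alpha=(\omega_\alpha,r_\alpha)$ and $t'_\alpha=(\omega_\alpha,q_\alpha)$, with $\mu(t'_\alpha)=2\mu(t_\alpha)$. Checking each project shows that, for $x\in X_{r_\alpha}$ and either state $\omega$,
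\begin{equation}\label{e:two}
u_d(\omega,x)+u_e(\omega,x)\le2v_\alpha\qquad\text{and}\qquad u_d(\omega,x)\le u_e(1-\omega,x).
\end{equation}

Under a monotone rule, both players receive a common payoff $y_\alpha\le v_\alpha$ at $t'_\alpha$, and $t_\alpha$ receives some $U_\alpha\ge y_\alpha$. By \eqref{e:two}, these two types contribute at most
$$\mu(t_\alpha)(2y_\alpha+2v_\alpha-U_\alpha)\le3\mu(t_\alpha)v_\alpha,$$
with equality only if $U_\alpha=y_\alpha=v_\alpha$. The monotone rule that selects $\pj a_\alpha$ at $q_\alpha$ and $r_\alpha$, in both states, attains all these bounds. So every optimal rule gives $t_\alpha$ exactly $v_\alpha$.

Suppose that there is a forthcoming equilibrium. By Lemma \ref{l:bounds}, its outcome is optimal. Fix any $\alpha_0$, and let $h=(r^\dag,\{\pj o\},r_{\alpha_0})$. The belief $\nu=\beta(h)$ is supported on types $t_\alpha$ with $\alpha\succeq\alpha_0$. By Lemma \ref{l:bounds} again, the outcome $g$ from $h$ lies in $G(r_{\alpha_0},\{\pj o\})$ and attains $V(h)$.

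Every $t_\alpha$ with $\alpha\succeq\alpha_0$ can bring about $h$, so $u_e(t_\alpha,g(t_\alpha))\le v_\alpha$. If $\alpha'$ extends $\alpha$ by one term, monotonicity gives $u_e(1-\omega_\alpha,g(t_\alpha))\le v_{\alpha'}$. The infimum of these $v_{\alpha'}$ is $v_\alpha$, so \eqref{e:two} yields $u_d(t_\alpha,g(t_\alpha))\le v_\alpha$. Hence
\begin{equation}\label{e:cap}
V(h)\le\sum_\alpha\nu(t_\alpha)v_\alpha.
\end{equation}

The right side is the value of selecting $\pj a_{\alpha'}$ at every $r_{\alpha'}$, and I now improve on that rule. Choose $\alpha$ with $\nu(t_\alpha)>0$, take $\eta>0$ small, and put $\ell=v_\alpha+\eta(1-v_\alpha)$. At $r_\alpha$, in both states, select $(1-\eta)\pj a_\alpha+\eta\pj b_{\omega_\alpha}$. The expert values this lottery at $(1-\eta)v_\alpha$ in state $\omega_\alpha$ and at $\ell$ in the other state. At each $r_{\alpha'}$ with $\alpha'\succ\alpha$ and $v_{\alpha'}<\ell$, select the mixture of $\pj a_{\alpha'}$ and $\pj z$ that she values at $\ell$. Its weight on $\pj z$ is at most $\eta$.

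For small $\eta$, we have $(1-\eta)v_\alpha\ge v_{\alpha'}$ for all $\alpha'\prec\alpha$, so the new rule is in $G(r_{\alpha_0},\{\pj o\})$. The decision maker's gain is at least
$$\eta\Big[\nu(t_\alpha)(1-v_\alpha)-\nu\{t_{\alpha'}:v_\alpha<v_{\alpha'}<\ell\}\Big].$$
The last set decreases to the empty set as $\eta\to0$. The gain is thus positive for small $\eta$, contradicting \eqref{e:cap}.

\medskip
(2) Rescale payoffs to $[0,1]$, put $g^*=g$, and fix $\eps\in(0,1]$. At the start, use a plan from Lemma \ref{l:plan} with $\nu=\mu$ and $\kappa=\sqrt\eps$. After each departure from the current plan, use a new plan with $\kappa=0$ and with $\nu$ the current posterior, which has full support. The expert uses trembled play throughout. If she has nothing left to reveal at an origin, she takes a favorite.

By (i), her untrembled play is optimal everywhere, so she can gain at most $\eps$. By (iii), the outcome is within $\sqrt\eps$ of $g$ in the required sense. Now let the decision maker move at $h$, after $n$ revelations. Against untrembled play, any offer followed by conformity yields at most $V(h)$, by Lemma \ref{l:bounds}(b). Against trembled play, it thus yields at most $V(h)+\eps2^{-n}$. By (ii),
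$$\gamma(h,P)\le\kappa+\eps2^{-n},$$
where $\kappa$ is that of the current plan. Moreover, $\gamma=0$ when he conforms, and only his first departure can occur in a plan with $\kappa>0$. By Lemma \ref{l:verify}, no continuation strategy gains more than $\sqrt\eps+2\eps$. Since $\eps$ is arbitrary, the result follows. \qed

\subsection{Proof of Theorem \ref{t:pers}}

Let $x^\circ$ lie in the relative interior of $X_{r^\dag}$, and let $L$ be the linear span of $X_{r^\dag}-x^\circ$. Let $e_\omega\in L$ be the Euclidean unit vector in the direction of the gradient of $u_e(\omega,\cdot)$ along $L$. By nondegeneracy, these vectors exist and are distinct. Let $n(r)$ be the number of members of $\Rev$ contained in $r$, and put
$$\tilde g(\omega,r)=x^\circ+\rho\,\frac{n(r)}{n(r)+1}\,e_\omega,$$
with $\rho>0$ so small that all these points lie in $X_{r^\dag}$. The function $n$ is strictly increasing, and $e_\omega\cdot e_{\omega'}<1$ for $\omega\ne\omega'$. Hence each type $\theta$ strictly prefers $\tilde g(\theta)$ to $\tilde g(\theta')$ whenever $\theta'\ne\theta$ and $r_{\theta'}\subseteq r_\theta$. The same is true of $g_\eta=(1-\eta)g^*+\eta\tilde g$, for any optimal $g^*$ and $\eta\in(0,1)$.

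In a persistent equilibrium, suppose that the decision maker deviates to answering each $r$ with $\{g_\eta(\omega,r):\omega\in\Omega\}$. Until she has revealed $r_\theta$, type $\theta$ finds every entry strictly worse than $g_\eta(\theta)\in X_{r_\theta}$, so she does not stop. Afterwards, $g_\eta(\theta)$ is her unique favorite, so she takes it. Letting $\eta\to0$ shows that his equilibrium payoff is at least $V^*$. The equilibrium outcome is monotone by Lemma \ref{l:bounds}(b), and hence optimal. The last claim follows because forthcoming equilibria are persistent. \qed

\subsection{Proof of Theorem \ref{t:rounds}}

(1) On the path of the equilibrium constructed for known payoffs, a type $t\neq r^\dag$ reveals some $m\subseteq t$ and then, if $m\ne t$, reveals $t$.

For the lower bound, suppose that an equilibrium of the example in Section \ref{s:ex} has an optimal outcome and at most one revelation. The large firm obtains $\pj a$ with certainty, since $\pj a$ is an extreme point, and so it reveals everything at once. The small firm reveals $\pj x$ with positive probability, and is thereby identified. The regulator can then obtain $2$ by offering $\pj x$. The small firm's payoff equals the regulator's, so it too can obtain $2$. This contradicts its equilibrium payoff of $1$.

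\medskip
(2) Let $\Omega=\{0,1\}$ and $\delta=2^{-N-2}$. Put $r_0=\{\pj o,\pj z\}$, where $\pj o=(0,0)$ and $\pj z=(0,1)$ in both states. Put $r_n=r_{n-1}\cup\{\pj a_n,\pj b_n\}$ for $1\le n<N$, and $r_N=r_{N-1}\cup\{\pj a_N\}$. The payoffs $(u_d,u_e)$ are
$$\begin{array}{c|cc}
&\pj a_n&\pj b_n\\\hline
\omega\equiv n\pmod 2&(n,0)&(n(1+\delta/2),0)\\
\omega\not\equiv n\pmod 2&(0,0)&(0,1)
\end{array}$$
The types in $T$ are $t_n=(n\bmod2,r_n)$ for $1\le n\le N$, with $\mu(t_n)$ proportional to $\delta^n/n$.

Take a monotone rule, and represent the lottery of $t_n$ by any distribution on $r_n$. Let $U_n$ and $D_n$ be her payoff and the decision maker's. Let $y_n$ be the weight on $\pj b_n$, with $y_N=0$. The projects that pay her $1$ pay him $0$, and all projects other than $\pj a_n$ and $\pj b_n$ pay him less than $n$. So $D_n/n\le1-U_n+\delta y_n/2$. Monotonicity gives $U_{n+1}\ge y_n$. Therefore
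$$\sum_{n=1}^N\delta^n\frac{D_n}{n}\le\sum_{n=1}^N\delta^n-\frac12\sum_{n=1}^N\delta^nU_n.$$
Selecting $\pj o$ at $r_0$ and $\pj a_n$ at $r_n$ is monotone and attains $\sum_n\delta^n$. So an optimal rule has $U_n=y_n=0$ and $D_n=n$, in every representation. In an equilibrium with an optimal outcome, it follows that $t_n$ reveals $r_n$ and obtains $\pj a_n$ with probability one.

Let $h$ end with the revelation $r_n$, where $1\le n<N$, and let $q_j(h)$ be the probability that play reaches $h$ when the type is $t_j$. Suppose that $q_n(h)>0$. Every entry of the list at $h$ is then worth $0$ to $t_n$. If the decision maker offers $(1-\eta)\pj b_n+\eta\pj z$, she takes it, as she has nothing more to reveal. His payoff from the other types remains nonnegative. This deviation is unprofitable for each $\eta>0$, so
$$\delta^n(1+\delta/2)\,q_n(h)\le\sum_{j\ge n}\delta^jq_j(h).$$
Equivalently,
$$\tfrac12q_n(h)\le q_{n+1}(h)+\sum_{j>n+1}\delta^{j-n-1}q_j(h),$$
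which holds trivially when $q_n(h)=0$ as well.

Let $Q_n$ be the probability that $t_n$ reveals each of $r_1,\dots,r_n$ in turn. Sum the last inequality over the histories whose revelations are exactly these. Such histories are mutually exclusive, and from each of them $t_{n+1}$ must go on to reveal $r_{n+1}$. Hence $Q_n/2\le Q_{n+1}+2\delta$, that is, $Q_{n+1}+4\delta\ge(Q_n+4\delta)/2$. Since $Q_1=1$, we obtain $Q_N\ge2^{1-N}-4\delta=2^{-N}>0$. \qed

\end{document}
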